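\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\p{\partial}\def\ls{\lesssim}\def\eps{\varepsilon}\def\vt{\vartheta}
\def\T{\mathbb T}\def\HH{\mathbb H}\def\PP{\mathbb P}\def\sg{\mathbb D}
\def\XX{\mathbb X}\def\YY{\mathbb Y}\def\Y{\mathcal Y}
\def\A{\mathcal A}\def\B{\mathcal B}\def\D{\mathcal D}\def\E{\mathcal E}
\def\F{\mathcal F}\def\G{\mathcal G}\def\K{\mathcal K}\def\N{\mathcal N}
\def\uu{\mathfrak u}\def\vv{\mathfrak v}\def\ff{\mathfrak f}\def\rr{\mathfrak r}
\def\tg{\mathbf t}\def\nn{\mathbf n}
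\newcommand{\br}[1]{\langle #1\rangle}

\title[The calming of waves by a surfactant film]{The calming of waves by a surfactant film:\\ inviscid limit, Prandtl layer and the Lamb--Levich law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodic waves on a deep two-dimensional viscous fluid whose free surface carries an insoluble surfactant, and we let the viscosity $\nu$ tend to zero. The waves are analytic, and their amplitude is small but independent of $\nu$. We prove that solutions exist on a time interval independent of $\nu$ and converge to water waves whose surface tension is determined by the total length of the surface. In contrast with a clean surface, a Prandtl layer of order one forms under the film, and we justify the Prandtl expansion in $L^\infty$. It follows that energy is dissipated at a rate of order $\sqrt\nu$ instead of $\nu$. We compute this rate and derive the classical damping law of Lamb and Levich from the nonlinear free boundary problem. All estimates are uniform in the surface diffusivity, which may vanish.
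\end{abstract}

\maketitle

\section{Introduction}

\subsection{Surfactants and wave damping}

A film one molecule thick can flatten a rippled pond, as Franklin reported in 1774 \cite{Fr}. The accepted explanation is that the film resists stretching. The fluid cannot slide freely along it, so a thin layer of strong shear forms underneath. For a wave with wavenumber $k$ and frequency $\Lambda$, linear theory predicts that the energy decays at the rate
\begin{equation}\label{lamb}
4\nu k^2\quad\text{under a clean surface},\qquad k\sqrt{\nu\Lambda/2}\quad\text{under a film}.
\end{equation}
The second formula was found by Lamb \cite[Art.~351]{La} for an inextensible film and by Levich \cite{Le} for surfactants. We refer to \cite{AH,Lu,Mi} for refinements and for experiments.

The rigorous theory of surfactant-laden interfaces has been developed at fixed viscosity. Bothe, Pr\"uss and Simonett \cite{BPS} proved local well-posedness for a two-phase model, and Bothe and Pr\"uss \cite{BP} studied the stability of its equilibria. Kim and Tice \cite{KT} proved that small surface waves carrying an insoluble surfactant exist globally and decay exponentially. Tice and Wu \cite{TW} treated soluble surfactants. In these stability results the admissible amplitude and the decay rate depend on the viscosity in an unspecified way, and the conclusions are the same as for a clean surface. They do not detect \eqref{lamb}, which is a statement about the inviscid limit.

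For a clean surface the inviscid limit was justified by Masmoudi and Rousset \cite{MR} and, with surface tension, by Wang and Xin \cite{WX} and Elgindi and Lee \cite{EL}. There the boundary layer is weak and the velocity is uniformly Lipschitz. Layers of order one have been justified at rigid no-slip walls, under analyticity assumptions, by Sammartino and Caflisch \cite{SC} and later in \cite{KVW,Ma,NN,WWZ}. Without such assumptions they can be unstable \cite{Gr}. We know of no previous result on the inviscid limit with a surfactant. The purpose of this paper is to identify and justify that limit, and to prove the second law in \eqref{lamb} for the nonlinear problem.

\subsection{Formulation of equations}

We use the model of \cite{KT}, in two dimensions and with infinite depth. Let $\T=\mathbb R/2\pi\mathbb Z$. The fluid fills $\Omega(t)=\{x_2<\eta(t,x_1)\}\subset\T\times\mathbb R$. Its surface $\Gamma(t)$ has unit tangent $\tg$, outward unit normal $\nn$ and arclength derivative $\p_\Gamma$. The velocity $u$, the dynamic pressure $p$ and the surfactant concentration $c$ satisfy
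\begin{equation}\label{ns}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\quad \dv u=0&\text{in }\Omega(t),\\
(\nu\sg u-pI)\nn=\p_\Gamma(\sigma(c)\tg)-(g\eta+P)\nn&\text{on }\Gamma(t),\\
\p_t\eta=u_2-u_1\p_1\eta&\text{on }\Gamma(t),\\
D_tc+c\,\tg\cdot\p_\Gamma u=\gamma\p_\Gamma^2c&\text{on }\Gamma(t),
\end{cases}
\end{equation}
with $u(t)\in L^2(\Omega(t))$. Here $\sg u=\nabla u+\nabla u^T$, $D_t$ is the material derivative, $g\ge0$, $\nu\in(0,1]$ and $\gamma\in[0,1]$. The function $P(t,x_1)$ is a given atmospheric pressure, which we use to raise waves from the rest state $u=0$, $\eta=0$, $c=c_0>0$. We assume that
\begin{equation}\label{sig}
\sigma\text{ is real analytic near }c_0,\qquad\sigma_0:=\sigma(c_0)>0,\qquad\sigma'(c_0)<0.
\end{equation}

\subsection{Energy-dissipation structure}

Following \cite{KT}, let $\xi(c)=c\big(\sigma_0/c_0-\int_{c_0}^c\sigma(z)z^{-2}dz\big)$, so that $\xi-c\xi'=\sigma$. Set
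\[
\E=\int_{\Omega(t)}\frac{|u|^2}2+\int_\T\frac{g\eta^2}2+\int_{\Gamma(t)}\xi(c)-2\pi\sigma_0,\qquad
\D=\frac\nu2\int_{\Omega(t)}|\sg u|^2+\gamma\int_{\Gamma(t)}\xi''(c)|\p_\Gamma c|^2.
\]
The computation in \cite[Section 1.3]{KT} gives
\begin{equation}\label{ed}
\frac{d}{dt}\E+\D=-\int_{\Gamma(t)}P\,u\cdot\nn .
\end{equation}

\subsection{Reformulation}\label{sec_ref}

We identify $\mathbb R^2$ with $\mathbb C$. For $f$ on $\T$ we write $f_k$ for its Fourier coefficients, $[f]$ for its mean and $f^\circ=f-[f]$. We write $\p_x^{-1}$ for the mean-free primitive, and $\br k=1+|k|$.

We parametrize the surface proportionally to arclength. Given a small real function $\vt$ with $[\vt]=0$, set
\[
\zeta=\frac{e^{i\vt}}{[e^{i\vt}]},\qquad\ell=|\zeta|\ge1,\qquad\kappa=\ell^{-2},\qquad Z=x+\p_x^{-1}(\zeta-1)+ih,
\]
where the real constant $h$ is fixed by $[\im Z\,\re\zeta]=0$. The curve $Z$ is a graph of mean height zero and length $2\pi\ell$, and $Z_x=\zeta=\ell\tg$. We write $c\circ Z=(c_0+\rho)/\ell$. Conservation of surfactant means $[\rho]=0$.

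Let $\HH=\T\times(-\infty,0)$. Fix a smooth $\chi$ that equals $1$ on $[-\frac12,0]$ and $0$ on $(-\infty,-1]$, and define
\[
\Ext f=\sum_kf_ke^{ikx}(1-ky)\chi(\br ky),\qquad\Phi=x+iy+\Ext(Z-x).
\]
For small $\vt$, $\Phi$ is a diffeomorphism from $\HH$ onto the fluid domain. It satisfies $\Phi_y=i\Phi_x=i\zeta$ on $\{y=0\}$. Hence, with
\[
J=\det\nabla\Phi,\qquad B=J^{-1}\nabla\Phi,\qquad G=\nabla\Phi^TB,
\]
we have
\begin{equation}\label{conf}
G=I\quad\text{and}\quad J=\ell^2\quad\text{on }\{y=0\}.
\end{equation}

Write $w=u\circ\Phi=BU$. Then $\dv U=0$, and $U=\ell(u\cdot\tg,u\cdot\nn)$ on $\{y=0\}$. Let $\PP$ be the orthogonal projection of $L^2(\HH)$ onto the divergence-free fields, with no boundary condition. Our bulk unknown is
\[
M=\PP(GU),\qquad\text{with}\qquad\varpi:=\curl M=J\omega,\quad\omega=(\curl u)\circ\Phi .
\]
For small $\vt$ we recover $U$ from $M$ by a Neumann series. By \eqref{conf} and Lemma \ref{tools},
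\begin{equation}\label{R}
U_1=M_1,\qquad U_2=M_2-R,\qquad R:=\big(\PP((G-I)U)\big)_2\qquad\text{on }\{y=0\}.
\end{equation}
The motion of the coordinates is described by functions $\alpha$ on $\T$ and $V,b$ on $\HH$, defined by
\begin{gather*}
\alpha_x=(U_2\vt_x)^\circ,\qquad\re[(\alpha+iU_2)\zeta]=0,\\
V=\Ext\big(\kappa(\alpha+iU_2)\zeta\big),\qquad b=U-\adj(\nabla\Phi)V.
\end{gather*}
In particular $b=(U_1-\alpha,0)$ on $\{y=0\}$. Finally, let
\[
N=\nabla\Phi^T(J^{-1}b\cdot\nabla)w-(\nabla V)^Tw,\qquad\sg_\Phi w=\nabla w\nabla\Phi^{-1}+(\nabla w\nabla\Phi^{-1})^T.
\]

All these quantities are functions of the \emph{state} $\uu=(M,\vt,\rho)$ at a single time. We will solve
\begin{equation}\label{sys}
\p_t\uu=\F(\uu),
\end{equation}
where the first equation is tested against divergence-free fields $\varphi\in H^1(\HH)$, and
\begin{align*}
\F_1(\varphi)&=-\int_\HH N\cdot\varphi-\frac\nu2\int_\HH J\,\sg_\Phi w:\sg_\Phi(B\varphi)\\
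&\quad+\int_\T\frac{\sigma(c)_x}\ell\varphi_1+\Big(\frac{\sigma(c)}\ell\vt_x-g\im Z-P(t,\re Z)\Big)\varphi_2,\\
\F_2&=\kappa(\p_xU_2+\alpha\vt_x)^\circ,\\
\F_3&=\kappa\big(\gamma\rho_{xx}-\p_x((c_0+\rho)(U_1-\alpha))\big).
\end{align*}

Let us check that a solution of \eqref{sys} solves \eqref{ns}. Put $\mathcal V=V|_{y=0}$. The second equation shows that $(\zeta_t-\mathcal V_x)/\zeta$ is independent of $x$. Since $[\zeta_t-\mathcal V_x]=0$ and $[\zeta]=1$, it vanishes. Thus $Z_t-\mathcal V$ is independent of $x$. Its real part vanishes by the normalization of $\alpha$. Its imaginary part vanishes because $[\im(\bar\zeta Z_t)]=\frac d{dt}[\im Z\re\zeta]=0$ and $[\im(\bar\zeta\mathcal V)]=[U_2]=0$. Hence $\Phi_t=V$, and the surface has normal velocity $U_2/\ell=u\cdot\nn$. The third equation is the surfactant balance in this parametrization. Lastly,
\[
\nabla\Phi^T\big((\p_tu+u\cdot\nabla u)\circ\Phi\big)=\p_t(GU)+N,
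\]
so the first equation is the weak form of the momentum and stress equations, tested against $(B\varphi)\circ\Phi^{-1}$.

We record some identities valid for every state. With $b^\perp=(-b_2,b_1)$ and $\nabla^\perp=(-\p_y,\p_x)$, we have $N=\omega b^\perp+\nabla\B$, where $\B=\frac12|w|^2-w\cdot V$. The identity $\Delta u=\nabla^\perp\curl u$ then gives, for $w\in H^2$,
\begin{equation}\label{strong}
\begin{split}
\F_1(\varphi)&=\int_\HH(\nu G\nabla^\perp\omega-\omega b^\perp)\cdot\varphi+\int_\T\Big(\frac{\sigma(c)_x}\ell-\nu S_1\Big)\varphi_1\\
&\quad+\int_\T\Big(\frac{\sigma(c)}\ell\vt_x-g\im Z-P-\B-\nu S_2\Big)\varphi_2,
\end{split}
\end{equation}
where, on $\{y=0\}$,
\begin{gather*}
S_1=-\omega+2\kappa(\p_xU_2+\vt_xU_1),\qquad S_2=-2\kappa(\p_xU_1-\vt_xU_2),\\
\B=\tfrac\kappa2\big((U_1-\alpha)^2-\alpha^2-U_2^2\big).
\end{gather*}
The curl of a functional $F$ is the distribution $\phi\mapsto-F(\nabla^\perp\phi)$, $\phi\in C_c^\infty(\HH)$. With this convention,
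\begin{equation}\label{curl}
\curl\F_1=-\dv(\omega b)+\nu\dv(G^{-1}\nabla\omega).
\end{equation}
Also, $\dv u=0$ and $(\curl u)\circ\Phi=\varpi/J$ combine, in complex notation, into
\begin{equation}\label{CR}
\Phi_x\bar w_y=\Phi_y\bar w_x-\varpi .
\end{equation}

\subsection{The limit problems}

Set
\[
\mu=\mu(\ell)=\frac{\sigma(c_0/\ell)}\ell,\qquad\lambda=\lambda(\ell)=-\frac{\sigma'(c_0/\ell)}{\ell^2}.
\]
Both are positive for $\ell$ near $1$. An inviscid fluid cannot balance a tangential stress, so in the limit the surfactant must be uniformly spread at every instant: $c=c_0/\ell$. For irrotational flow we have $M=\nabla e^{y|D|}\psi$ with $[\psi]=0$, and \eqref{strong} with $\nu=0$ and $\rho=0$ gives
\begin{equation}\label{euler}
\p_t\psi=\big(\mu\vt_x-g\im Z-P(t,\re Z)-\B\big)^\circ,\qquad\p_t\vt=\kappa(\p_xU_2+\alpha\vt_x)^\circ.
\end{equation}
These are the water wave equations with the nonlocal surface tension coefficient $\sigma(2\pi c_0/|\Gamma(t)|)$. We mark quantities associated with a solution of \eqref{euler} by a superscript $0$.

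A uniform film can only slide as a whole along the parametrization $Z^0$. The inviscid fluid slips along it with the non-constant speed $a/\ell^0$, where $a=\psi_x-\alpha^0$. The mismatch is corrected by a profile $q(t,x,Y)$, $Y=y/\sqrt\nu<0$, which decays as $Y\to-\infty$ and solves the Prandtl problem
\begin{equation}\label{prandtl}
\begin{cases}
(\ell^0)^2\p_tq+\p_x\big(aq+\frac12q^2\big)+v\,\p_Yq=\p_Y^2q,\qquad v=\mathsf aY-\int_0^Y\p_xq\,dY',\\
\p_x(q+a)=0\quad\text{and}\quad[\p_Yq]=0\quad\text{at }Y=0.
\end{cases}
\end{equation}
Here $\mathsf a=\p_yb_2^0|_{y=0}=-a_x-\frac d{dt}(\ell^0)^2$. The first boundary condition says that the fluid sticks to the film. The second says that the film, which has no mass, feels no net tangential force.

\section{Main results and discussion}

\subsection{Main results}

Fix $T\ge1$ and $r>0$. Let $P$ be smooth and vanish for $t\le0$, and suppose that
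\begin{equation}\label{Psize}
\sum_ke^{8r|k|}|\p_t^jP_k(t)|\le\eps\qquad\text{for }0\le j\le6,\ 0\le t\le T.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{sig}. There is $\eps_0>0$, depending only on $g,c_0,\sigma,r,T$, such that the following holds if $\eps\le\eps_0$. The problems \eqref{euler} and \eqref{prandtl} have solutions on $[0,T]$ that start from rest and are analytic in $x$. For every $\nu\in(0,1]$ and $\gamma\in[0,1]$, the problem \eqref{ns} has a strong solution on $[0,T]$ that starts from rest. It is unique in the space $\XX$ of Section \ref{sec_def}. For all $t\in[0,T]$ and $n\in\mathbb N$,
\begin{equation}\label{m1}
\|Z-Z^0\|_{C^n(\T)}+\|c\circ Z-c_0/\ell^0\|_{C^n(\T)}\le C_n\eps\sqrt\nu,
\end{equation}
and
\begin{equation}\label{m2}
\begin{gathered}
u\circ\Phi=u^0\circ\Phi^0+\frac1{\ell^0}\,q\Big(t,x,\frac y{\sqrt\nu}\Big)\tg^0+\mathcal R,\\
\|\mathcal R\|_{L^2(\HH)}+\nu^{1/4}\|\mathcal R\|_{L^\infty(\HH)}+\sqrt\nu\,\|\nabla\mathcal R\|_{L^2(\HH)}\le C\eps\sqrt\nu .
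\end{gathered}
\end{equation}
The constants do not depend on $\nu$, $\gamma$ or $\eps$.
\end{thm}

Whenever $a(t,\cdot)$ is not constant we have $q(t)\ne0$. The velocity then converges in $L^2$ at exactly the rate $\nu^{1/4}$, and it does not converge uniformly. In particular, the uniform Lipschitz bounds that hold for a clean surface fail under a film. The layer accounts for the damping.

\begin{thm}\label{damp}
The solutions of Theorem \ref{main} satisfy, for all $t\in[0,T]$,
\begin{equation}\label{m3}
\big|\D(t)-\sqrt\nu\,\D^0(t)\big|\le C\eps^2\nu^{3/4},\qquad\D^0(t)=\frac1{(\ell^0)^2}\int_\T\int_{-\infty}^0|\p_Yq|^2\,dY\,dx,
\end{equation}
and $\D^0(t)>0$ whenever $a(t,\cdot)$ is not constant.

Now let $k\ge1$, $\Lambda=(gk+\sigma_0k^3)^{1/2}$ and $P=\eps\re(f(t)e^{ikx_1})$. Suppose that $f$ is smooth and supported in $[0,1]$, and that the two numbers $\int f(t)e^{\pm i\Lambda t}dt$ are not both zero. Then
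\begin{equation}\label{m4}
\lim_{T\to\infty}\ \lim_{\eps\to0}\ \lim_{\nu\to0}\ \frac{\E(1)-\E(T)}{\sqrt\nu\,T\,\E(1)}=k\sqrt{\frac\Lambda2}.
\end{equation}
\end{thm}

\begin{remark}
In \eqref{m4} the viscosity tends to zero first, at fixed amplitude. The Reynolds numbers of the wave and of the layer therefore tend to infinity, and one cannot linearize about the rest state. The limit depends neither on $\gamma$ nor on $\sigma'(c_0)$: every film with positive elasticity damps like an inextensible one. If $\sigma$ is constant, our proof applies with $q=0$ and with $\rho$ deleted, and it gives $\D\le C\eps^2\nu$.
\end{remark}

The applied pressure is a convenient way to choose data independent of $\nu$. It is not needed for the expansion.

\begin{thm}\label{free}
Let $P=0$, and let $\psi_{\rm in},\vt_{\rm in}$ be real and mean-free with
\[
\sum_ke^{8r|k|}\big(|(\psi_{\rm in})_k|+|(\vt_{\rm in})_k|\big)\le\eps\le\eps_0.
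\]
Then \eqref{euler} has a solution on $[0,T]$ with these data. Moreover, there is a solution $q$ of \eqref{prandtl} and, for every $\nu\in(0,1]$ and $\gamma\in[0,1]$, a strong solution of \eqref{ns} on $[0,T]$, such that \eqref{m1}, \eqref{m2} and \eqref{m3} hold.
\end{thm}

These results are two-dimensional and require analyticity, and $\eps_0$ depends on $T$. We do not follow waves of fixed amplitude up to the time $\nu^{-1/2}$ at which they would have lost most of their energy. Nor do we treat films whose elasticity is itself of order $\sqrt\nu$, where linear theory predicts a maximum of the damping \cite{AH,Lu}.

\subsection{Summary of methods and plan of paper}

A layer of order one causes a loss of one tangential derivative. As usual, we pay for it by letting the radius of analyticity decrease. The difficulty is that capillary waves have order $3/2$, and that the elastic term is also too singular to be paid for in this way. An analytic weight in effect evaluates the coefficients of these terms at complex points. Any dependence of the coefficients on $x$ then destroys the cancellation behind \eqref{ed}.

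\textbf{Coordinates:} We use the tangent angle and arclength, as in \cite{Am,HLS}. Since the limiting film is uniform, the coefficients of both surface terms then depend only on time, up to errors of size $\sqrt\nu$ that viscosity can absorb. Since $\Phi$ is conformal at the boundary, the error $R$ in \eqref{R} gains a derivative. The use of $M$ removes variable coefficients from the time derivative.

\textbf{Linear estimate:} In Section \ref{sec_lin} we estimate the resulting linear system. Normal transport cannot be controlled by tangential analyticity alone, so we also propagate a Gaussian localization of the vorticity. Localization of vorticity is an idea of Maekawa \cite{Ma}; see \cite{FTZ} for an energy version. Gaussian weights for the Prandtl equation appear in \cite{IV,ZZ}, and analytic energy estimates for gravity waves in \cite{ABZ}.

\textbf{Nonlinear estimates:} In Section \ref{sec_nlin} we show that the derivatives of $\F$ are $O(\nu^{-1/2})$. We also show that, at a state with boundary layer structure, $D\F$ differs from the linear operator by $O(\eps)$.

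\textbf{Construction:} In Section \ref{sec_app} we solve \eqref{euler} and \eqref{prandtl} and build an approximate solution with residual $O(\eps\sqrt\nu)$. This exactly compensates the factor $\nu^{-1/2}$, and a contraction argument in Section \ref{sec_main} yields the theorems. Elementary inequalities are collected in Appendix \ref{app}.

\subsection{Definitions and terminology}\label{sec_def}

We write $\delta=\sqrt\nu$, $Y=y/\delta$ and $\br Y=1+|Y|$. Constants, including those implied by $\ls$, may depend on $g,c_0,\sigma,r,T$ and on Sobolev indices. They never depend on $\nu,\gamma,\eps$.

\textbf{Norms:} For a radius $\tau\in[0,8r]$ and a function $f$ on $\HH$, let
\[
\|f\|_s^2=\sum_k\br k^{2s}e^{2\tau\br k}\|f_k\|_{L^2(-\infty,0)}^2 .
\]
We write $\|f\|_{s,\infty}$ when $L^2(-\infty,0)$ is replaced by $L^\infty(-\infty,0)$. We write $|f|_s$ for the corresponding norm of a function on $\T$ or of a trace on $\{y=0\}$. Unless stated otherwise, $\tau=2r-rt/T$. We use the weights and the multiplier
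\[
\G=\exp\Big(\frac{Y^2}{16(1+t)}\Big),\qquad m=|y|\G,\qquad m_*=\delta\br Y^2\G,\qquad D_\gamma=(1+\gamma\br D)^{1/2}.
\]
Note that $|y|\le m$ and $\br Ym\le m_*$.

\textbf{States:} For $\uu=(M,\vt,\rho)$ with $\dv M=0$ and $[\vt]=[\rho]=0$, set
\begin{align*}
\|\uu\|_{X^s}&=\|M\|_{s+1}+\delta\|\nabla M\|_{s+1/2}+|\vt|_{s+1}+|D_\gamma\rho|_{s+1}\\
&\quad+\|m\varpi\|_s+\|m_*\varpi\|_{s-1/2}+\delta\|m\nabla\varpi\|_{s-1/2}.
\end{align*}
We put $X=X^2$. States with boundary layer structure are measured by
\[
\|\uu\|_\sharp=\|\uu\|_{X^4}+\delta^{-1}|\rho|_5+\|m_*\varpi\|_{4,\infty}.
\]

\textbf{Forces:} The space $\Y$ consists of triples $\ff=(F,\mathsf f,\mathsf h)$. Here $\mathsf f,\mathsf h$ are mean-free functions on $\T$, and $F$ is a functional on divergence-free fields that has representations
\[
F(\varphi)=\int_\HH F^0\cdot\varphi+\delta F^1:\nabla\varphi+\int_\T j^0\varphi_2+\delta j^1\cdot\varphi,\qquad\curl F=H^0+\delta\dv H^1.
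\]
The norm $\|\ff\|_\Y$ is the infimum, over these representations, of
\[
\|F^0\|_2+\|F^1\|_{5/2}+|j^0|_{5/2}+|j^1|_2+\|mH^0\|_1+\|mH^1\|_{3/2}+|\mathsf f|_2+|D_\gamma^{-1}\mathsf h|_2 .
\]

\textbf{Time-dependent spaces:} $\XX$ is the space of $\vv$ with $\vv(0)=0$ and
\[
\|\vv\|_\XX^2=\int_0^T\|\vv\|_X^2+\|\p_t\vv\|_X^2\,dt<\infty.
\]
The space $\YY$ is defined from $\Y$ in the same way. All our norms decrease with $t$, so
\begin{equation}\label{sup}
\sup_{0\le t\le T}\|\vv(t)\|_X\le\sqrt T\,\|\vv\|_\XX .
\end{equation}

\textbf{Uniform analyticity:} A map between Banach spaces is \emph{uniformly analytic} if near $0$ it is the sum of a power series whose $n$-linear term has norm at most $C^{n+1}$, with $C$ independent of $\nu,\gamma,t$. This property is preserved by sums, bounded products, differentiation and composition with such maps vanishing at $0$. On a fixed ball, each derivative of such a map is bounded uniformly.

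\section{Energy-dissipation estimates}\label{sec_lin}

Let $\K=\p_x-g\sigma_0^{-1}\p_x^{-1}$. Its symbol is $ik\beta_k$ with $\beta_k=1+g/(\sigma_0k^2)$. For $\ell$ near $1$ define a linear operator $L_\ell$ by
\begin{align*}
(L_\ell\uu)_1(\varphi)&=-\frac\nu2\int_\HH\sg M:\sg\varphi+\int_\T-\lambda\rho_x\varphi_1+\mu(\K\vt)\varphi_2,\\
(L_\ell\uu)_2&=\kappa\p_xM_2,\qquad(L_\ell\uu)_3=\kappa(\gamma\rho_{xx}-c_0\p_xM_1).
\end{align*}
When $P=0$ we have $D\F(0)=L_1$.

\begin{prop}\label{linear}
Let $\ell\in C^2([0,T])$ be close to $1$, with $|\ell'|+|\ell''|\le1$. For each $\ff\in\YY$ there is a unique $\vv\in\XX$ with $\p_t\vv=L_{\ell(t)}\vv+\ff$, and $\|\vv\|_\XX\ls\|\ff\|_\YY$. The same holds on every interval $[0,t]\subset[0,T]$ with the same constant.
\end{prop}

\begin{proof}
Write $\vv=(M,\vt,\rho)$. The Fourier modes decouple. Each mode is a linear parabolic problem on a half-line coupled to two ordinary differential equations, and it is solved by Galerkin's method using the identity in Step 1. It therefore suffices to prove the estimate, which we do for each mode before summing.

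\emph{Step 1: The velocity and the surface.} Put $\tilde\vt=\mu\vt$ and $\tilde\rho=\lambda\rho$. Then the first equation has constant coefficients, and the other two become
\begin{equation}\label{tilde}
\frac{\p_t\tilde\vt}{\kappa\mu}=\p_xM_2+n_1\tilde\vt+\frac{\mathsf f}\kappa,\qquad
\frac{\p_t\tilde\rho}{\kappa\lambda}=-c_0\p_xM_1+\frac\gamma\lambda\tilde\rho_{xx}+n_2\tilde\rho+\frac{\mathsf h}\kappa,
\end{equation}
with $n_1(t),n_2(t)$ bounded in $C^1$. Test the three equations for the $k$-th mode against the conjugates of $M_k$, $\beta_k\tilde\vt_k$ and $\tilde\rho_k/c_0$, and add the real parts. The coupling terms cancel. We obtain the time derivative of half of
\[
E_k=\|M_k\|_{L^2}^2+\frac{\beta_k}{\kappa\mu}|\tilde\vt_k|^2+\frac1{c_0\kappa\lambda}|\tilde\rho_k|^2,
\]
the dissipation $\frac\nu2\|(\sg M)_k\|_{L^2}^2+\gamma k^2|\tilde\rho_k|^2/(c_0\lambda)$, terms of size $O(E_k)$, and the work of $\ff$. For $k=0$ only $M_k$ is present.

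Let $E=\sum\br k^5e^{2\tau\br k}E_k$, and let $\|\vv\|_{X'}$ be the sum of the first four terms of $\|\vv\|_X$. The decrease of $\tau$ controls $\|M\|_3^2+|\vt|_3^2+|\rho|_3^2$. Together with Korn's inequality and the dissipation, it controls $\|\vv\|_{X'}^2$. The work of $\ff$ is at most a constant times
\begin{multline*}
\|F^0\|_2\|M\|_3+\|F^1\|_{5/2}\,\delta\|\nabla M\|_{5/2}+|j^0|_{5/2}|M_2|_{5/2}+|j^1|_2\,\delta|M|_3\\
+|\mathsf f|_2|\vt|_3+|D_\gamma^{-1}\mathsf h|_2|D_\gamma\rho|_3 .
\end{multline*}
By \eqref{agmon}, $|M_2|_{5/2}+\delta|M|_3\ls\|\vv\|_{X'}$. Thus $E'+C^{-1}\|\vv\|_{X'}^2\le CE+C\|\ff\|_\Y^2$, and Gronwall's inequality gives
\begin{equation}\label{l1}
\int_0^T\|\vv\|_{X'}^2\ls\int_0^T\|\ff\|_\Y^2 .
\end{equation}

\emph{Step 2: The vorticity.} In $\HH$ we have $\p_t\varpi-\nu\Delta\varpi=H^0+\delta\dv H^1$. We test against $m^2\varpi$. No boundary condition is needed, since $m$ vanishes at $y=0$. With $\phi=\log\G$,
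\[
-m\p_tm=16\nu\phi^2\G^2,\qquad\nu(\p_ym)^2=\nu(1+2\phi)^2\G^2 .
\]
Hence $-m\p_tm-2\nu(\p_ym)^2\ge C^{-1}m_*^2-C\nu$ and $\delta|\p_ym|\ls m_*$. Using
\[
2\nu|m\,\p_ym\,\varpi\,\p_y\varpi|\le\tfrac\nu2|m\p_y\varpi|^2+2\nu|\p_ym\,\varpi|^2,
\]
we find, with $L^2$ norms in $y$,
\begin{multline*}
\frac d{dt}\|m\varpi_k\|^2+C^{-1}\big(\|m_*\varpi_k\|^2+\nu\|m(\nabla\varpi)_k\|^2\big)\\
\ls\nu\|\varpi_k\|^2+\|mH^0_k\|\,\|m\varpi_k\|+\|mH_k^1\|^2.
\end{multline*}
To justify this, first replace $m$ by $\min\{(m-1/n)_+,n\}$. Interior parabolic regularity permits the computation with this weight. For large $n$ the same lower bound holds on the set where the weight is not locally constant, and we let $n\to\infty$ after integrating in time.

Multiply by $\br k^3e^{2\tau\br k}$ and sum. The decrease of $\tau$ controls $\|m\varpi\|_2^2$, and $\nu\|\varpi\|_{3/2}^2$ is controlled by \eqref{l1}. We conclude that \eqref{l1} holds with $X$ in place of $X'$.

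\emph{Step 3: The time derivative.} Extend $\vv$ and $\ff$ by zero to $t<0$, which is legitimate since $\ff(0)=0$. Differentiate the first equation and \eqref{tilde} in time, using difference quotients. The coupling terms have constant coefficients, so $\p_t(M,\tilde\vt,\tilde\rho)$ solves a system of the same form with other bounded $n_1,n_2$. The new forcing consists of bounded multiples of $\p_t\ff$, $\ff$, $\tilde\vt$, $\tilde\rho$ and $\gamma\tilde\rho_{xx}$. Since
\begin{equation}\label{gam}
|D_\gamma^{-1}\gamma\rho_{xx}|_2\le|D_\gamma\rho|_3,
\end{equation}
its norm is $\ls\|\p_t\ff\|_\Y+\|\ff\|_\Y+\|\vv\|_X$. Steps 1 and 2 now complete the proof.
\end{proof}

\section{Estimates of the nonlinearities}\label{sec_nlin}

In this section time is fixed, and Lemma \ref{tools} is used throughout. A \emph{coefficient} $\A$ is an analytic function of $\nabla\Phi$ near $I$. Examples are the entries of $B^{\pm1}$, $G^{\pm1}$, $J^{\pm1}$ and $\nabla\Phi^{\pm1}$. We write $\A'=\A-\A(I)$.

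\subsection{Auxiliary quantities}

\begin{lem}\label{aux}
Let $s\ge2$. Each of the following quantities is a uniformly analytic function of $\uu\in X^s$, with values in the space whose norm is displayed.
\begin{enumerate}
\item $\|\A'\|_{s+1}$, $\|\A'\|_{s+1,\infty}$, $\|\nabla\A\|_{s+1/2}$, $\|\nabla\A\|_{s,\infty}$, $\|(G-I)/y\|_{s,\infty}$.
\item $\|f\|_{s+1}+\delta\|\nabla f\|_{s+1/2}+\delta^{1/2}\|f\|_{s+1/2,\infty}+\delta|f|_{s+1}$ for $f=U$ and $f=w$.
\item $|U_2|_{s+1/2}$, $|\alpha|_{s+1}$, $\|V\|_{s+1}$, $\|\nabla V\|_s$, $\|V\|_{s,\infty}$.
\item $\|b\|_s$, $\delta^{1/2}\|b\|_{s,\infty}$, $\|\p_yb_2\|_s$, $\|b_2\|_{s,\infty}$, $\|b_2/y\|_s$.
\end{enumerate}
Moreover, the following are uniformly analytic functions of $\uu$ with respect to $\|\cdot\|_\sharp$:
\begin{equation}\label{sharp}
\|U\|_{3,\infty},\quad\|w\|_{3,\infty},\quad\|b\|_{2,\infty},\quad\|\nabla V\|_{2,\infty},\quad\|b_2/y\|_{2,\infty},\quad\|m_*\omega\|_{2,\infty}.
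\end{equation}
\end{lem}

\begin{proof}
The algebra property shows that $\ell$ and $Z-x$ are analytic functions of $\vt$, the latter in the norm $|\cdot|_{s+2}$. By \eqref{ext}, $\nabla\Phi-I$ is analytic in the first four norms of (1). Their sum is an algebra norm, so the same is true of $\A'$. The last item of (1) follows from \eqref{conf} and \eqref{hardy}.

For (2), let $|\!|\!|f|\!|\!|=\|f\|_{s+1}+\delta\|\nabla f\|_{s+1/2}$. By \eqref{agmon} this norm controls the other two terms in (2). The projection $\PP$ is bounded in this norm, and
\[
|\!|\!|\A'f|\!|\!|\ls\|\A'\|_{s+1,\infty}|\!|\!|f|\!|\!|+\delta\|\nabla\A\|_{s+1/2}\|f\|_{s+1/2,\infty}\ls|\vt|_{s+1}|\!|\!|f|\!|\!|.
\]
Hence the series $U=\sum_n(-\PP(G-I))^nM$ converges in this norm, and (2) follows.

For (3), we have $|U_2|_{s+1/2}\ls\|U\|_{s+1}$ by \eqref{agmon}, and $|\alpha^\circ|_{s+1}\ls|U_2|_s|\vt|_{s+1}$. Also $[\alpha]=-\re[(\alpha^\circ+iU_2)\zeta]$. The bounds on $V$ follow from \eqref{ext}.

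For (4), write $b=U-\adj(\nabla\Phi)V$ and use $\p_yU_2=-\p_xU_1$. Since $b_2=0$ on $\{y=0\}$, the last two items follow from \eqref{agmon} and \eqref{hardy}.

Finally, \eqref{CR} writes $\p_yw$ as a sum of terms $\A\p_xw$ and $\A\varpi$. With respect to $\|\cdot\|_\sharp$, the former are controlled in $L^2_y$ with index $4$. The latter are controlled in $L^1_y$ with index $4$, because $\int m_*^{-1}dy\ls1$. This controls $\|w\|_{4,\infty}$, and hence $\|U\|_{4,\infty}$. The remaining items in \eqref{sharp} follow from (1) and (3) with $s=4$, \eqref{ext}, \eqref{hardy} and the formula for $\p_yb_2$.
\end{proof}

\subsection{The full nonlinearity}

We regard $P=P(t,\cdot)$ as an additional argument of $\F$, measured by $|P|_3$ at radius $3r$. Taylor's formula and the bound $|k|^ne^{-r|k|}\le n!\,r^{-n}$ show that $P(\re Z)$ is a uniformly analytic function of $(\vt,P)$ in the norm $|\cdot|_3$.

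\begin{prop}\label{crude}
The map $(\uu,P)\mapsto\delta\F(\uu)$ is uniformly analytic from $X$ into $\Y$. The viscous part of $\F_1$ is uniformly analytic without the factor $\delta$.
\end{prop}

\begin{proof}
We use Lemma \ref{aux} with $s=2$. Expanding $\nabla(B\varphi)$, we can represent the viscous part by terms of the form
\[
F^1=\delta\A\nabla w,\qquad F^0=\nu\A\,\nabla B\,\nabla w.
\]
By \eqref{curl} we may take $H^1=\delta G^{-1}\nabla(\varpi/J)$. These terms are controlled, respectively, by
\[
\delta\|\nabla w\|_{5/2},\qquad\nu\|\nabla B\|_{2,\infty}\|\nabla w\|_2,\qquad\delta\|m\nabla\varpi\|_{3/2}+\delta\|\nabla J\|_{2,\infty}\|m\varpi\|_2 .
\]
This proves the second claim.

For the convective part we take
\begin{equation}\label{conv}
F^0=-N,\qquad H^0=-\p_x(b_1\omega),\qquad H^1=-\delta^{-1}(0,b_2\omega).
\end{equation}
We have
\begin{gather*}
\|N\|_2\ls\|b_1\|_{2,\infty}\|w\|_3+\|b_2\|_{2,\infty}\|\p_yw\|_2+\|\nabla V\|_2\|w\|_{2,\infty},\\
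\|mH^0\|_1+\|mH^1\|_{3/2}\ls\big(\|b_1\|_{2,\infty}+\delta^{-1}\|b_2\|_{2,\infty}\big)\|m\omega\|_2 .
\end{gather*}
Each product costs at most $\delta^{-1}$.

The boundary terms of $\F_1$ have zero curl, and their densities are uniformly analytic in $|\cdot|_2$. Placing them in $j^1$ costs $\delta^{-1}$. In $\F_2$ and $\F_3$ the only loss comes from the trace $|U|_3$, which costs $\delta^{-1}$. The diffusion term is handled by \eqref{gam}.
\end{proof}

\subsection{The linearization at a boundary layer state}

\begin{prop}\label{fine}
The map $(\uu,P)\mapsto D\F(\uu)-L_{\ell(\uu)}$ is uniformly analytic with respect to $\|\uu\|_\sharp$, with values in the bounded operators from $X$ to $\Y$. It vanishes at $(0,0)$.
\end{prop}

\begin{proof}
The last claim is $D\F(0)=L_1$. Let a dot denote the derivative in a direction $\dot\uu\in X$. Dotted quantities are controlled by $\|\dot\uu\|_X$ in the norms of Lemma \ref{aux}(1)--(4) with $s=2$. Undotted quantities are controlled in those norms with $s=4$, and in \eqref{sharp}. We show that every term of $D\F(\uu)\dot\uu-L_\ell\dot\uu$ is a bounded product of such quantities, with no negative power of $\delta$. This gives uniform analyticity.

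\emph{Step 1: Viscous terms.} These are covered by Proposition \ref{crude}, both for $\F$ and for $L_\ell$.

\emph{Step 2: Convective terms.} Eliminating $\p_yw$ by \eqref{CR}, we write $N$ as a finite sum of terms
\[
\A\,b_i\,\p_xw_j,\qquad\A\,\frac{b_2}y\,(y\varpi),\qquad\p_iV_j\,w_j .
\]
In the derivative of such a term exactly one factor is dotted. Each of $\dot\A$, $\dot b$, $\dot w$, $\p_x\dot w$, $\nabla\dot V$, $\dot b_2/y$, $y\dot\varpi$ is controlled in $\|\cdot\|_2$. Each undotted factor is controlled in $\|\cdot\|_{2,\infty}$. This bounds $\|\dot N\|_2$. For the other two terms in \eqref{conv} we use $\delta^{-1}b_2=Yb_2/y$ and find
\begin{align*}
\|m\dot H^0\|_1&\ls\|b_1\|_{2,\infty}\|m\dot\omega\|_2+\|\dot b_1\|_2\|m\omega\|_{2,\infty},\\
\|m\dot H^1\|_{3/2}&\ls\|b_2/y\|_{2,\infty}\|m_*\dot\omega\|_{3/2}+\|\dot b_2/y\|_2\|m_*\omega\|_{2,\infty}.
\end{align*}
Both right sides are controlled, since $\dot\omega=J^{-1}\dot\varpi-J^{-2}\dot J\varpi$.

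\emph{Step 3: Surface forces.} Write
\[
\ell^{-1}\sigma(c)=\mu-\lambda\rho+\rho^2\mathcal S(\ell,\rho)
\]
with $\mathcal S$ analytic. After $-\lambda\dot\rho_x$ is removed, every term in the derivative of the tangential force contains an undotted factor $\rho$ or $\rho_x$, and at most one derivative of $\dot\rho$. Since $|\rho|_5\le\delta\|\uu\|_\sharp$, these terms have the form $\delta j^1$.

After $\mu\dot\vt_x$ is removed from the derivative of the normal force, the remaining terms with $\dot\vt_x$ contain a factor $\rho$. They also have the form $\delta j^1$. All other terms, including gravity and $P$, involve $\dot\rho$, $\dot\ell$ or $\dot Z$ without derivatives. They are controlled in $|\cdot|_3$ and are placed in $j^0$.

\emph{Step 4: The kinematic equation.} By \eqref{R},
\[
\dot\F_2-\kappa\p_x\dot M_2=-\kappa\p_x\dot R+\kappa(\dot\alpha\vt_x+\alpha\dot\vt_x)^\circ+\dot\kappa(\p_xU_2+\alpha\vt_x)^\circ .
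\]
The last two terms are controlled in $|\cdot|_2$. For the first, apply the two bounds in \eqref{trace} to the two parts of $(G-I)\dot U+\dot GU$:
\[
|\dot R|_3\ls\|(G-I)/y\|_{5/2,\infty}\|\dot U\|_{5/2}+\|\dot G\|_{3,\infty}\|U\|_{3,\infty}.
\]
Here the conformality \eqref{conf} is essential.

\emph{Step 5: The surfactant equation.} Since $U_1=M_1$ on $\{y=0\}$,
\[
\dot\F_3-(L_\ell\dot\uu)_3=-\kappa\p_x\big(\rho\dot M_1+\dot\rho(U_1-\alpha)-(c_0+\rho)\dot\alpha\big)+(\dot\kappa/\kappa)\F_3 .
\]
We have $|\rho\dot M_1|_3\ls\|\uu\|_\sharp\,\delta|\dot M|_3$, which is controlled. The other terms are controlled using $|U_1|_3\le\|U\|_{3,\infty}$.
\end{proof}

\section{The approximate solution}\label{sec_app}

Each construction in this section leaves some radius to spare. Its output is therefore controlled with any Sobolev index at the smaller radius used next. Only finitely many indices are needed, and $\eps_0$ is chosen accordingly.

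\subsection{The inviscid waves}

\begin{prop}\label{p_euler}
Assume \eqref{Psize}, let the initial data be as in Theorem \ref{free}, and let $\eps$ be small. Then \eqref{euler} has a solution on $[0,T]$ with
\[
|\p_t^j\psi|_s+|\p_t^j\vt|_s\ls\eps\qquad(j\le5)
\]
at radius $4r$. If the data vanish, its extension by zero to $t<0$ has the same regularity.
\end{prop}

\begin{proof}
Take $\tau=6r-rt/T$ and $\N_s=|\psi|_{s+1/2}+|\vt|_s$, and suppose that $\N_{5/2}$ is small. Write \eqref{euler} as
\[
\p_t\psi=\mu\K\vt+f_1,\qquad\p_t\vt=\kappa\p_x|D|\psi+f_2,\qquad f_2=\kappa(\alpha\vt_x-\p_xR)^\circ .
\]
The Neumann series gives $\|U\|_{5/2}\ls\N_{5/2}$. Since $\varpi=0$, \eqref{CR} gives $\|U\|_{1,\infty}\ls\N_{5/2}$. In the product $(G-I)U$, use the second bound of \eqref{trace} when $U$ has the higher frequency, and the first bound otherwise. This yields
\[
|R|_3\ls\|(G-I)/y\|_{1,\infty}\|U\|_{5/2}+\|G-I\|_{3,\infty}\|U\|_{1,\infty}\ls\N_{5/2}\N_3,
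\]
where we used \eqref{tame} for $G-I$. On $\{y=0\}$ we have $U=(\psi_x,|D|\psi-R)$. Hence $|U|_2\ls\N_{5/2}$, $|U|_{5/2}\ls\N_3$ and $|\alpha|_{5/2}\ls\N_{5/2}^2$. The function $\B$ is quadratic in $(U,\alpha)$, and the gravity term in $f_1$ is at least quadratic in $\vt$. So \eqref{tame} gives
\[
|f_1|_{5/2}+|f_2|_2\ls\N_{5/2}\N_3+\eps,\qquad|\ell'|\ls\N_{5/2}^2 .
\]
Let
\[
E=\sum_{k\ne0}\br k^5e^{2\tau\br k}\big(\kappa|k||\psi_k|^2+\mu\beta_k|\vt_k|^2\big),
\]
which is comparable to $\N_{5/2}^2$. The linear terms cancel in $E'$, and we obtain
\[
E'+C^{-1}\N_3^2\le C\sqrt E\,\N_3^2+C\eps\N_3 .
\]
A continuity argument gives $E\ls\eps^2$ on $[0,T]$.

The same computation applies when the right sides of \eqref{euler} are projected onto $|k|\le n$, which gives an ordinary differential equation. The truncated solutions are bounded at radius $5r$ and equicontinuous in time at any smaller radius. A subsequence converges to a solution. By Lemma \ref{aux}, the right side of \eqref{euler} is analytic with a loss of finitely many derivatives. The bounds on time derivatives follow by differentiating the equation.
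\end{proof}

Since $\varpi^0=0$, \eqref{CR} converts normal derivatives of $w^0$ into tangential ones. Thus $U^0$, $w^0$ and $b^0$ are smooth up to the boundary, with bounds of size $\eps$.

\subsection{The Prandtl layer}

In the next statement and its proof the norms $\|\cdot\|_s$ are taken in the variable $Y$.

\begin{prop}\label{p_prandtl}
Let $\ell^0$ be as in Proposition \ref{p_euler}. Suppose that $a$ and $\mathsf a$ vanish for $t\le0$, and that $\p_t^ja$ $(j\le5)$ and $\p_t^j\mathsf a$ $(j\le4)$ are $O(\eps)$ in $|\cdot|_4$ at radius $4r$. If $\eps$ is small, then \eqref{prandtl} has a solution that vanishes for $t\le0$ and satisfies, at radius $2r$,
\begin{equation}\label{qb}
\sup_{0\le t\le T}\|\G^{3/2}\p_t^j\p_Y^iq\|_s\ls\eps\qquad(i,j\le2).
\end{equation}
\end{prop}

\begin{proof}
Use the time $t'=\int_0^t(\ell^0)^{-2}\le t$, which removes the factor $(\ell^0)^2$. Take $\tau=4r-rt'/T$ and $W=\exp(Y^2/(8(1+t')))\ge\G^2$, and set
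\[
\|q\|_Q=\|Wq\|_3+\|W\p_Yq\|_{5/2}+\|YWq\|_{5/2}.
\]
Consider $\p_{t'}q-\p_Y^2q=f^0+Yf^1$ with zero initial data. Impose the Dirichlet condition on the modes $k\ne0$ and the Neumann condition on the mode $k=0$. Testing against $W^2q$ gives, for each mode,
\[
\frac12\frac d{dt'}\|Wq_k\|^2+\|\p_Y(Wq_k)\|^2+\frac{\|YWq_k\|^2}{16(1+t')^2}=\re\int W^2(f^0_k+Yf^1_k)\bar q_k .
\]
Multiplying by $\br k^5e^{2\tau\br k}$ and summing, we get
\[
\int\|q\|_Q^2\,dt'\ls\int\|Wf^0\|_2^2+\|Wf^1\|_{5/2}^2\,dt'.
\]
The equation has constant coefficients. For functions vanishing for $t'\le0$, the estimate therefore also holds with up to four time derivatives on both sides. Let $\mathbb Q$ be the resulting solution space, in which $\p_{t'}^jq\in L^2(Q)$ for $j\le4$.

Write $q=-a^\circ e^{-Y^2}+\tilde q$. Then $\tilde q$ satisfies the homogeneous boundary conditions, and the lifting contributes a forcing of size $O(\eps)$. We take $f^1=-\mathsf a\p_Yq$ and place the other nonlinear terms in $f^0$. We have
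\begin{gather*}
\|W\p_x(aq)\|_2+\|W\mathsf a\p_Yq\|_{5/2}\ls(|a|_3+|\mathsf a|_{5/2})\|q\|_Q,\\
\|Wq\,\p_xq'\|_2+\Big\|W\p_Yq\int_0^Y\p_xq'\Big\|_2\ls\|q\|_Q\|q'\|_Q,
\end{gather*}
because $\|q\|_{2,\infty}+\|\int_0^Y\p_xq\|_{2,\infty}\ls\|q\|_Q$. By Leibniz's rule and the analogue of \eqref{sup}, these bilinear estimates extend to $\mathbb Q$. The contraction principle gives a solution of size $O(\eps)$ in $\mathbb Q$.

This proves \eqref{qb} for $i\le1$, in fact with weight $\G^2$ and $j\le3$. The case $i=2$ follows from the equation.
\end{proof}

\subsection{The residual}

With these solutions define $\uu^a=(M^0+M^b,\vt^0,\rho^a)$, where
\[
M^0=\nabla e^{y|D|}\psi,\qquad M^b=\Big(q,\,-\delta\int_{-\infty}^Y\p_xq\,dY'\Big),\qquad\rho^a=\frac{\delta\,\p_x^{-1}\p_Yq|_{Y=0}}{\sigma'(c_0/\ell^0)} .
\]
The field $M^b$ is divergence-free. The function $\rho^a$ is well defined because $[\p_Yq]=0$ at $Y=0$.

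\begin{prop}\label{resid}
Let $\rr=\p_t\uu^a-\F(\uu^a)$. For $0\le t\le T$,
\[
\|\uu^a\|_\sharp+\|\p_t\uu^a\|_\sharp\ls\eps,\qquad\|\rr\|_\Y+\|\p_t\rr\|_\Y\ls\eps\delta .
\]
\end{prop}

\begin{proof}
We have $\varpi^a=-\delta^{-1}\p_Yq-\delta\int_{-\infty}^Y\p_x^2q$, so the first bound follows from \eqref{qb}.

The states $\uu^a$ and $\uu^0$ have the same geometry, so we omit superscripts on $\ell,\kappa,\vt,G,J$. Below, $O(\delta^j)$ denotes a function bounded by $C\eps\delta^j$ in $L^\infty_y$. Similarly $O_*(\delta^j)$ denotes a function bounded by $C\eps\delta^j$ in $L^2_Y$ with the weight $\br Y^n\G$, for each fixed $n$. Both bounds are meant in the analytic norms in $x$, with as large an index as needed. They are also meant to hold for the first time derivative, which follows from the same computation by Leibniz's rule.

\emph{Step 1: The velocity.} Write $U^a=U^0+M^b+U^c$. Then
\[
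U^c+\PP((G-I)U^c)=-\PP((G-I)M^b).
\]
By \eqref{conf}, $(G-I)M^b$ and $\delta\nabla((G-I)M^b)$ are $O_*(\delta)$. The proof of Lemma \ref{aux}(2) gives
\begin{equation}\label{Uc}
\|U^c\|_{s+1}+\delta\|\nabla U^c\|_{s+1/2}\ls\eps\delta^{3/2},\qquad\text{and hence}\qquad U^c=O(\delta).
\end{equation}
It follows that $U_2^a-U_2^0$, $\alpha^a-\alpha^0$, $V^a-V^0$ and $\nabla(V^a-V^0)$ are $O(\delta)$. Therefore $b^a_1=b_1^0+q+O(\delta)$ and $\p_yb_2^a=\p_yb_2^0-\p_xq+O(\delta)$. Expand $b^0$ at $y=0$ and recall that $b_2^a$ vanishes there. We obtain
\begin{equation}\label{bexp}
b_1^a=a+q+\br YO(\delta),\qquad b_2^a=\delta v+\br Y^2O(\delta^2).
\end{equation}
By \eqref{conf} again,
\begin{equation}\label{oexp}
\omega^a=-\kappa\delta^{-1}\p_Yq+O_*(1),\qquad\nu G\nabla^\perp\omega^a=(\kappa\p_Y^2q,0)+O_*(\delta).
\end{equation}
Let $\Theta=\int_{-\infty}^y\omega^ab_1^a\,dy'$. Then
\begin{equation}\label{Theta}
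\Theta=-\kappa\big(aq+\tfrac12q^2\big)+O_*(\delta),
\end{equation}
and the error is also $O(\delta)$.

\emph{Step 2: The momentum equation.} We use \eqref{strong}, \eqref{euler} and the identity $\int_\HH\nabla\Theta\cdot\varphi=\int_\T\Theta\varphi_2$. They give
\[
\rr_1(\varphi)=\int_\HH\mathsf r\cdot\varphi+\int_\T\mathsf s_1\varphi_1+\mathsf s_2\varphi_2,
\]
where
\begin{align*}
\mathsf r&=\p_tM^b-\nu G\nabla^\perp\omega^a+\omega^a(b^a)^\perp-\nabla\Theta,\\
\mathsf s_1&=\nu S_1^a-\ell^{-1}\sigma(c^a)_x,\\
\mathsf s_2&=\Theta+\B^a-\B^0+\nu S_2^a-(\ell^{-1}\sigma(c^a)-\mu)\vt_x .
\end{align*}
The definition of $\Theta$ gives $\mathsf r_2=O_*(\delta)$. By \eqref{bexp}--\eqref{Theta} and \eqref{prandtl},
\[
\mathsf r_1=\p_tq+\kappa\big(-\p_Y^2q+v\p_Yq+\p_x(aq+\tfrac12q^2)\big)+O_*(\delta)=O_*(\delta).
\]
On $\{y=0\}$ we have $\omega^a=\kappa\varpi^a$, so
\[
\mathsf s_1=\kappa\delta\p_Yq-\kappa\sigma'(c_0/\ell)\rho^a_x+O(\delta^2)=O(\delta^2)
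\]
by the choice of $\rho^a$. Also $\B^a-\B^0=\frac\kappa2((a+q)^2-a^2)+O(\delta)$ there. This cancels the leading part of $\Theta$, so $\mathsf s_2=O(\delta)$.

We now take
\[
F^0=\mathsf r,\qquad j^0=\mathsf s_2,\qquad j^1=\delta^{-1}(\mathsf s_1,0),\qquad H^1=\delta^{-1}(\mathsf r_2,-\mathsf r_1).
\]
Since $m/\delta=|Y|\G$, each of these contributes at most $C\eps\delta$ to the norm of $\Y$.

\emph{Step 3: The surface equations.} The function $\rr_2$ is linear in $U_2^a-U_2^0$ and $\alpha^a-\alpha^0$, so it is $O(\delta)$. In $\rr_3$ all terms containing $\rho^a$ are $O(\delta)$. The remaining term is
\[
\kappa c_0\p_xb_1^a=\kappa c_0\p_x(a+q)+O(\delta)=O(\delta),
\]
by the boundary condition in \eqref{prandtl}.
\end{proof}

\section{Proof of main results}\label{sec_main}

\subsection{The inviscid limit}

\begin{proof}[Proof of Theorem \ref{main}]
Take the solutions given by Propositions \ref{p_euler} and \ref{p_prandtl} with zero data. Then $\uu^a$ and $\rr$ vanish at $t=0$, so $\uu^a\in\XX$ and $\|\rr\|_\YY\ls\eps\delta$. The state $\uu=\uu^a+\vv$ solves \eqref{sys} if and only if
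\begin{equation}\label{fp}
\p_t\vv-L_{\ell^0}\vv=\big(D\F(\uu^a)-L_{\ell^0}\big)\vv+\mathcal Q(\vv)-\rr,
\end{equation}
where $\mathcal Q(\vv)=\F(\uu^a+\vv)-\F(\uu^a)-D\F(\uu^a)\vv$.

By Propositions \ref{fine} and \ref{resid} and the chain rule, the operator $D\F(\uu^a)-L_{\ell^0}$ and its time derivative have norm $O(\eps)$ from $X$ to $\Y$. Hence
\[
\|(D\F(\uu^a)-L_{\ell^0})\vv\|_\YY\ls\eps\|\vv\|_\XX .
\]
By Proposition \ref{crude}, the second and third derivatives of $\F$ are $O(\delta^{-1})$ on a fixed ball of $X$. Taylor's formula, the chain rule and \eqref{sup} give, for $\vv,\vv'$ in a fixed ball of $\XX$,
\[
\|\mathcal Q(\vv)-\mathcal Q(\vv')\|_\YY\ls\delta^{-1}(\|\vv\|_\XX+\|\vv'\|_\XX)\|\vv-\vv'\|_\XX .
\]
Use Proposition \ref{linear} to write \eqref{fp} as a fixed point problem in $\XX$. The map sends $0$ to an element of norm at most $C_1\eps\delta$. On the ball of radius $3C_1\eps\delta$ its Lipschitz constant is at most $C(1+C_1)\eps$. This is at most $\frac12$ if $\eps_0$ is small, independently of $\nu$ and $\gamma$. We obtain a solution with
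\begin{equation}\label{err}
\|\vv\|_\XX\le2C_1\eps\delta,\qquad\sup_{0\le t\le T}\|\uu-\uu^a\|_X\ls\eps\delta .
\end{equation}

Suppose that another solution in $\XX$ agrees with this one on $[0,t_0]$. Its error lies in the ball of radius $3C_1\eps\delta$ on a slightly longer interval, so the two solutions agree there too. This proves uniqueness.

By Section \ref{sec_ref}, $\uu$ defines a weak solution of \eqref{ns}. Its surface and concentration are analytic in $x$, and $w\in H^1(0,T;H^1(\HH))$. Regularity for the stationary Stokes problem with prescribed boundary stress gives $w\in L^2(0,T;H^2(\HH))$, so the solution is strong.

The bound \eqref{m1} follows from \eqref{err} and $\rho^a=O(\delta)$, since $\tau\ge r$. By Lemma \ref{aux}(2) and \eqref{err}, $w-w^a$ satisfies the bound required of $\mathcal R$ in \eqref{m2}. Moreover, $w^a-w^0=B^0(M^b+U^c)$, and the first column of $B^0$ on $\{y=0\}$ is $\tg^0/\ell^0$. By \eqref{qb} and \eqref{Uc}, $w^a-w^0-q\tg^0/\ell^0$ satisfies the same bound. This proves \eqref{m2}.
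\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
The system \eqref{euler} with $P=0$ is invariant under $(t,\psi)\mapsto(-t,-\psi)$. Proposition \ref{p_euler} therefore gives a solution on $[-2,T]$. Shift time so that this interval becomes $[0,T+2]$, and work with $T+2$ in place of $T$.

Apply Proposition \ref{p_prandtl} with $a$ and $\mathsf a$ multiplied by a smooth cutoff that vanishes near $t=0$ and equals $1$ for $t\ge1$. The first bound in Proposition \ref{resid} holds on $[0,T+2]$, and the second holds for $t\ge1$. Now solve \eqref{fp} with $\rr$ multiplied by a cutoff that vanishes for $t\le1$ and equals $1$ for $t\ge2$. The contraction argument is unchanged and gives \eqref{err}. For $t\ge2$ the state $\uu^a+\vv$ solves \eqref{sys}, and $q$ solves \eqref{prandtl}. The estimates \eqref{m1} and \eqref{m2} follow as before. The proof of \eqref{m3} below uses only these two estimates and \eqref{qb}.
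\end{proof}

\subsection{The damping law}

\begin{proof}[Proof of Theorem \ref{damp}]
By \eqref{m1}, the surface diffusion term in $\D$ is $O(\eps^2\nu)$. Also, $\nabla\Phi$ differs from multiplication by $\ell^0\tg^0$ by at most $C(|y|+\delta)$. Hence \eqref{m2} and \eqref{qb} give
\[
\big\|\delta(\nabla u)\circ\Phi-(\ell^0)^{-2}\p_Yq\;\tg^0\otimes\nn^0\big\|_{L^2(\HH)}\ls\eps\delta .
\]
The main term here has norm $O(\eps\delta^{1/2})$ in $L^2(\HH)$. We have $|\tg\otimes\nn+\nn\otimes\tg|^2=2$, $dy=\delta\,dY$, and $|J-(\ell^0)^2|\ls|y|+\delta$. It follows that
\[
\frac\nu2\int_{\Omega(t)}|\sg u|^2=\delta\D^0+O(\eps^2\delta^{3/2}),
\]
which is \eqref{m3}. If $\D^0(t)=0$, then $q(t)=0$, and $a(t,\cdot)$ is constant by \eqref{prandtl}.

We turn to \eqref{m4}, where \eqref{Psize} holds with a fixed multiple of $\eps$. Since $P=0$ for $t\ge1$, \eqref{ed} and \eqref{m3} give
\[
\lim_{\nu\to0}\frac{\E(1)-\E(T)}{\sqrt\nu}=\int_1^T\D^0dt .
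\]
By Theorem \ref{main}, $\E(1)$ converges to the energy $\E^0(1)$ of the inviscid solution.

Now let $\eps\to0$ with $T$ fixed. Let $(\psi^1,\vt^1,q^1)$ start from rest and solve
\begin{gather*}
\p_t\psi^1=\sigma_0\K\vt^1-\re(fe^{ikx}),\qquad\p_t\vt^1=\p_x|D|\psi^1,\\
\p_tq^1=\p_Y^2q^1,\qquad q^1|_{Y=0}=-\psi^1_x .
\end{gather*}
By Propositions \ref{p_euler} and \ref{p_prandtl}, the difference $(\psi,\vt^0,q)-\eps(\psi^1,\vt^1,q^1)$ solves the corresponding linear equations with forcing and boundary data of size $O(\eps^2)$. It is therefore $O(\eps^2)$ in the energy norms. Using $\ell^0=1+\frac12[(\vt^0)^2]+O(\eps^3)$ and $\frac d{d\ell}(\ell\xi(c_0/\ell))=\sigma(c_0/\ell)$, we get
\begin{align*}
\eps^{-2}\E^0(1)&\to\frac12\int_\T\psi^1|D|\psi^1+\sigma_0(\vt^1)^2+g(\p_x^{-1}\vt^1)^2=:\E^1,\\
\eps^{-2}\int_1^T\D^0&\to\int_1^T\|\p_Yq^1\|_{L^2}^2 .
\end{align*}

Only the modes $\pm k$ are present. For $t\ge1$ the $k$-th Fourier coefficient of $\psi^1_x$ is $A_+e^{i\Lambda t}+A_-e^{-i\Lambda t}$. Here $A:=|A_+|^2+|A_-|^2>0$ by the assumption on $f$. A direct computation gives $\E^1=4\pi A/k$. For $t\ge1$ we also have
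\[
q^1_k=-\sum_\pm A_\pm\exp\big(\pm i\Lambda t+(1\pm i)\sqrt{\Lambda/2}\,Y\big)+\tilde q,
\]
where $\tilde q$ solves the heat equation with zero Dirichlet condition and $L^2$ data at $t=1$. Thus $\int_1^\infty\|\p_Y\tilde q\|_{L^2}^2<\infty$, and $\tilde q$ does not contribute to the time average. The cross term between the two exponentials oscillates and averages to zero. Therefore
\[
\lim_{T\to\infty}\frac1T\int_1^T\|\p_Yq^1\|_{L^2}^2=4\pi A\int_{-\infty}^0\Lambda e^{\sqrt{2\Lambda}\,Y}dY=4\pi A\sqrt{\Lambda/2}.
\]
Dividing by $\E^1$ gives \eqref{m4}.
\end{proof}

\appendix

\section{Analytic tools}\label{app}

\begin{lem}\label{tools}
The following hold uniformly for $0\le\tau\le8r$.
\begin{enumerate}
\item For $s\ge1$,
\begin{equation}\label{tame}
\|fg\|_s\ls\|f\|_{s,\infty}\|g\|_1+\|f\|_{1,\infty}\|g\|_s,
\end{equation}
and the same holds with all norms of type $\|\cdot\|_{\cdot,\infty}$ or all of type $|\cdot|$. If $\A$ is analytic near $0$ with $\A(0)=0$, and $\|f\|_{1,\infty}$ is small, then $\|\A(f)\|_{s,\infty}\ls\|f\|_{s,\infty}$. The same is true for $|\cdot|_s$.
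\item For all real $s,s'$, and for divergence-free $U$,
\begin{equation}\label{agmon}
\|f\|_{s,\infty}^2\le2\|f\|_{s+s'}\|\p_yf\|_{s-s'},\qquad\|U_2\|_{s,\infty}\ls\|U\|_{s+1/2}.
\end{equation}
If $f=0$ on $\{y=0\}$, then
\begin{equation}\label{hardy}
\|f/y\|_s\le2\|\p_yf\|_s,\qquad\|f/y\|_{s,\infty}\le\|\p_yf\|_{s,\infty}.
\end{equation}
\item For $j\ge0$,
\begin{equation}\label{ext}
\|\nabla^j\Ext f\|_{s+1/2-j}+\|\nabla^j\Ext f\|_{s-j,\infty}\ls|f|_s .
\end{equation}
\item We have $\|\PP K\|_s\le\|K\|_s$ and $\|\nabla\PP K\|_s\ls\|\nabla K\|_s$. On $\{y=0\}$ we have $(\PP K)_1=K_1$ and
\begin{equation}\label{trace}
|(\PP K)_2|_s\ls\|K\|_{s,\infty},\qquad|(\PP K)_2|_s\ls\|K/y\|_{s-1/2}.
\end{equation}
\item For divergence-free $M\in H^1(\HH)$, $\|(\nabla M)_k\|_{L^2}\ls\|(\sg M)_k\|_{L^2}$, uniformly in $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from $\br k\le\br l+\br{k-l}$, H\"older's inequality in $y$ and Young's inequality in $k$. The statement about $\A$ follows by summing its power series.

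For (2), use $\sup|f_k|^2\le2\|f_k\|\|\p_yf_k\|$, the identity $\p_yU_2=-\p_xU_1$, and Hardy's inequality. Item (3) holds because the $k$-th multiplier in $\Ext$ is a function of $\br ky$ that is bounded in each $C^j$ and supported in $[-1,0]$.

For (4), $\PP$ commutes with multipliers in $x$, and $K-\PP K$ is the gradient of a function that vanishes on $\{y=0\}$. This gives the first bound and the tangential trace. The second bound follows from $\dv\PP K=0$ and $\curl\PP K=\curl K$. Pairing $\PP K$ with the gradient of the harmonic function $e^{|k|y-ikx}$ gives
\[
(\PP K)_{2,k}(0)=\int_{-\infty}^0(|k|K_{2,k}-ikK_{1,k})e^{|k|y}\,dy .
\]
Then \eqref{trace} follows from $\|ke^{|k|y}\|_{L^1}\le1$ and $\|kye^{|k|y}\|_{L^2}\ls\br k^{-1/2}$.

Item (5) is Korn's inequality in a half-plane, written for a single Fourier mode. The constant is independent of $k\ne0$ by scaling, and the case $k=0$ is trivial.
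\end{proof}

\end{document}
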